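# A short proof that Dyson Brownian motion stays near the support of the free convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Xu proved that, with probability at least $1-Ce^{-(\log n)^2}$, all particles of $\beta$-Dyson Brownian motion stay within $\varepsilon$ of the support of the free convolution flow up to time $T$. We give an elementary proof in two steps. If the noise is switched off, the particles lie exactly in the support, for every $n$ and at every time. If it is switched back on, their displacements obey the same Gaussian tail bound as $n$ non-interacting Brownian motions. The failure probability is at most $2n\,e^{-\beta n\varepsilon^2/(4T)}$, with no boundedness assumption on the initial configuration.

## 1. Introduction

Fix $n\ge1$, $\beta\ge1$ and real numbers $a_1>\dots>a_n$. Dyson Brownian motion is the solution of

$$
d\lambda_i=\sigma\,dB_i+\frac1n\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j},
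\qquad \lambda_i(0)=a_i,\qquad \sigma^2=\frac{2}{\beta n},
\tag{1}
$$

where $B_1,\dots,B_n$ are independent standard Brownian motions. Let $\mu_0=\frac1n\sum_i\delta_{a_i}$, and let $\mu_t$ be the free convolution of $\mu_0$ with the semicircle law of variance $t$. Write

$$
S_t=\operatorname{supp}\mu_t,\qquad m_t(z)=\int\frac{\mu_t(dy)}{y-z}\quad(z\in\mathbb C\setminus S_t).
$$

**Theorem.** *Let $T,\varepsilon>0$. With probability at least*

$$
1-2n\exp\Big(-\frac{\beta n\varepsilon^2}{4T}\Big),
$$

*we have $\operatorname{dist}(\lambda_i(t),S_t)<\varepsilon$ for all $1\le i\le n$ and all $0\le t\le T$.*

### Previous results

The best previous result of this kind is due to Huang and Xu [10, Theorem 1.1]. They assume $|a_i|\le K_0$. For large $n$, they prove confinement to the closed $\varepsilon$-neighborhood of $S_t$ on $[0,T]$ with probability at least $1-Ce^{-(\log n)^2}$, where $C=C(\varepsilon,T,K_0,\beta)$. Our theorem implies theirs, for every $n$, with

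$$
C=\sup_{k\ge1}\,2k\exp\Big((\log k)^2-\frac{k\varepsilon^2}{4T}\Big)<\infty .
$$

I know of no other proof of their theorem. The following earlier results are related.

- Capitaine, Donati-Martin, Féral and Février [7] proved spectral inclusion for deformed Wigner matrices with finitely many spikes. Bandeira, Boedihardjo and van Handel [4] proved non-asymptotic spectral inclusion for general Gaussian matrices. These are fixed-time results and need a matrix model.
- For general $\beta$, Huang and Landon [9] located the particles up to a polylogarithmic error in the index. This does not exclude a few outliers.
- Adhikari and Huang [1] and Aggarwal and Huang [2] obtained much finer bounds at an outer edge, under square-root type assumptions on the initial data.

### What is new

We compare (1) with the same $n$-particle system without noise:

$$
x_i'=\frac1n\sum_{j\ne i}\frac1{x_i-x_j},\qquad x_i(0)=a_i.
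\tag{2}
$$

The theorem is immediate from the following two statements.

**Proposition A.** *For all $i$ and all $t\ge0$, we have $x_i(t)\in S_t$.*

**Proposition B.** *For all $T,\varepsilon>0$,*

$$
\mathbb P\Big(\max_{0\le t\le T}\max_i|\lambda_i(t)-x_i(t)|\ge\varepsilon\Big)\le 2n\exp\Big(-\frac{\varepsilon^2}{2\sigma^2T}\Big).
$$

The proof in [10] uses a resolvent criterion for excluding eigenvalues, an analysis of moving and merging edges, and geometric estimates for complex discs transported along characteristics. It closes with a stopping-time bootstrap over a lattice of spectral parameters. We need none of these. Proposition A follows from one differential inequality, and Proposition B from one supermartingale.

System (2) is well known. It is the limit of (1) as $\beta\to\infty$ with $n$ fixed, and its solution is the finite free convolution of $(a_i)$ with rescaled Hermite zeros (see [12]). Marcus, Spielman and Srivastava [11] bounded the extreme roots of finite free convolutions by their free counterparts, so the outer-edge part of Proposition A should be regarded as known. To my knowledge, the exact exclusion from interior gaps is new, as is its proof by inequality (7) below.

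The use of characteristics follows [9, 10]. Proposition B rests on the standard monotonicity of the Dyson drift [8], in the form used to couple two solutions in [6, 2].

### Facts used

Besides Itô's formula and the maximal inequality for nonnegative supermartingales, we use only the two facts that define the objects in the theorem.

**(F1)** For $\beta\ge1$, equation (1) has a unique strong solution for all time, and almost surely $\lambda_1(t)>\dots>\lambda_n(t)$ for all $t$. See [3, §4.3].

**(F2)** For $\operatorname{Im}z>0$,

$$
m_t(z)=m_0\big(z+t\,m_t(z)\big).
$$

See [13, 5]. This is the relation $m_t(w-tm_0(w))=m_0(w)$ that defines $\mu_t$ in [10], written in the variable $z=w-tm_0(w)$.

## 2. Without noise: proof of Proposition A

We first recall why (2) has a strictly ordered solution for all time. As long as the solution exists, $(\sum_i x_i^2)'=n-1$, so the gaps $x_i-x_j$, $i<j$, are bounded above on bounded time intervals. Also, (2) says that $x'=\frac1n\nabla W(x)$ with $W=\sum_{i<j}\log(x_i-x_j)$, so the product of the gaps is nondecreasing. Each gap is therefore bounded away from zero on bounded time intervals, and the solution is global.

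Proposition A is trivial for $t=0$. Fix $t>0$ and a real number $\xi\notin S_t$. We construct a straight line in space-time that ends at $\xi$ at time $t$, and show that no particle meets it.

### Step 1. The line

This step is the easy half of Biane's description of $S_t$ [5]. Define the real numbers $v=m_t(\xi)$ and $u=\xi+tv$. We claim that $u\notin\{a_1,\dots,a_n\}$ and

$$
\sum_i\frac1{a_i-u}=nv,\qquad \sum_i\frac1{(a_i-u)^2}<\frac nt .
\tag{3}
$$

For $\eta>0$, put

$$
z=\xi+\mathrm i\eta,\qquad \omega=z+t\,m_t(z),\qquad I_\eta=\int\frac{\mu_t(dy)}{|y-z|^2}.
$$

Then $\operatorname{Im}m_t(z)=\eta I_\eta$ and $\operatorname{Im}\omega=\eta(1+tI_\eta)$. By (F2), $m_0(\omega)=m_t(z)$, and hence

$$
\frac1n\sum_i\frac1{|a_i-\omega|^2}
=\frac{\operatorname{Im}m_0(\omega)}{\operatorname{Im}\omega}
=\frac{I_\eta}{1+tI_\eta}.
$$

Let $\eta\downarrow0$. Since $\xi\notin S_t$, we have $\omega\to u$, and $I_\eta$ has a finite limit. The right side therefore converges to a number smaller than $1/t$. This shows that $u$ is none of the $a_i$, and it proves the inequality in (3). The equality in (3) is the limit of $m_0(\omega)=m_t(z)$.

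Our line is $\ell(s)=u-sv$ for $0\le s\le t$. It satisfies $\ell(0)=u$ and $\ell(t)=\xi$.

### Step 2. No particle meets the line

Suppose that some particle meets the line, and let $\tau\in(0,t]$ be the first time this happens. For $0\le s<\tau$, define

$$
y_i=\frac1{x_i(s)-\ell(s)},\qquad p_k=\sum_i y_i^k,\qquad g=p_1-nv,\qquad E=p_2+g^2 .
$$

The $y_i$ are distinct and nonzero, so $E>0$. By (3), we have $g(0)=0$ and $E(0)<n/t$.

Since $x_i-x_j=1/y_i-1/y_j$, we have

$$
\frac1{x_i-x_j}+y_j=\frac{y_j^2}{y_j-y_i}.
$$

Together with (2) and $nv=p_1-g$, this gives

$$
n(x_i'+v)=\sum_{j\ne i}\frac{y_j^2}{y_j-y_i}+y_i-g .
$$

As $y_i'=-y_i^2(x_i'+v)$, we obtain

$$
n\,y_i'=\sum_{j\ne i}\frac{y_i^2y_j^2}{y_i-y_j}-y_i^3+g\,y_i^2 .
\tag{4}
$$

Sum (4) over $i$. The double sum vanishes by antisymmetry, so

$$
n\,g'=-p_3+g\,p_2 .
\tag{5}
$$

Next multiply (4) by $2y_i$ and sum over $i$. Pairing the terms $(i,j)$ and $(j,i)$ turns the double sum into $2\sum_{i<j}y_i^2y_j^2=p_2^2-p_4$. Thus

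$$
n\,p_2'=p_2^2-3p_4+2g\,p_3 .
\tag{6}
$$

In $E'=p_2'+2gg'$, the terms containing $p_3$ cancel, and we get

$$
n\,E'=p_2^2+2g^2p_2-3p_4=E^2-g^4-3p_4\le E^2 .
\tag{7}
$$

Hence $(1/E)'\ge-1/n$. For every $i$ and every $s<\tau$, it follows that

$$
\big(x_i(s)-\ell(s)\big)^2\ \ge\ \frac1{E(s)}\ \ge\ \frac1{E(0)}-\frac tn\ >\ 0 .
$$

Letting $s\uparrow\tau$ contradicts the definition of $\tau$.

So no particle meets the line. In particular, $x_i(t)\ne\ell(t)=\xi$ for all $i$. Since $\xi\notin S_t$ was arbitrary, every $x_i(t)$ lies in $S_t$. ∎

## 3. With noise: proof of Proposition B

Put $w_i=\lambda_i-x_i$, so that $w_i(0)=0$. Subtracting (2) from (1) gives

$$
dw_i=\sigma\,dB_i-\sum_{j\ne i}c_{ij}(w_i-w_j)\,dt,
\qquad
c_{ij}=\frac1{n(\lambda_i-\lambda_j)(x_i-x_j)} .
$$

The two configurations are ordered in the same way, so $c_{ij}=c_{ji}>0$. For $\theta>0$, set

$$
\kappa=\frac{\theta^2\sigma^2}2,\qquad Z_t=e^{-\kappa t}\sum_i\cosh\big(\theta w_i(t)\big).
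$$

In Itô's formula for $Z$, the second-order term cancels the derivative of $e^{-\kappa t}$. What remains is

$$
dZ_t=dM_t-\theta e^{-\kappa t}\sum_{i<j}c_{ij}\,(w_i-w_j)\big(\sinh(\theta w_i)-\sinh(\theta w_j)\big)\,dt,
$$

where

$$
M_t=n+\theta\sigma\sum_i\int_0^te^{-\kappa s}\sinh\big(\theta w_i(s)\big)\,dB_i(s).
$$

Every term of the sum over $i<j$ is nonnegative, because $\sinh$ is increasing. Since $Z_0=M_0=n$, we get $0\le Z_t\le M_t$. Thus $M$ is a nonnegative continuous local martingale, and hence a supermartingale. The maximal inequality gives

$$
\mathbb P\Big(\sup_{t\ge0}Z_t\ge L\Big)\le\frac nL\qquad\text{for every }L>0 .
$$

If $|w_i(t)|\ge\varepsilon$ for some $i$ and some $t\le T$, then $Z_t\ge\frac12e^{\theta\varepsilon-\kappa T}$. The probability of this event is therefore at most

$$
2n\exp\Big(\frac{\theta^2\sigma^2T}2-\theta\varepsilon\Big).
$$

Taking $\theta=\varepsilon/(\sigma^2T)$ proves the proposition. ∎

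## 4. Proof of the theorem

By Proposition A,

$$
\operatorname{dist}(\lambda_i(t),S_t)\le|\lambda_i(t)-x_i(t)|\qquad\text{for all }i\text{ and }t.
$$

Now apply Proposition B with $\sigma^2=2/(\beta n)$. ∎

**Remark 1.** The parameters $\varepsilon$, $T$ and $\beta$ may depend on $n$. For example, the failure probability $e^{-(\log n)^2}$ of [10] already holds for

$$
\varepsilon=2\sqrt{\frac{T\big((\log n)^2+\log(2n)\big)}{\beta n}},
$$

which is of order $n^{-1/2}\log n$ for fixed $T$ and $\beta$.

**Remark 2.** The constant $4$ in the theorem cannot be replaced by a smaller constant valid for all values of the parameters. For $n=1$, we have $\lambda_1(T)=a_1+\sigma B_1(T)$ and $S_T=[a_1-2\sqrt T,\,a_1+2\sqrt T]$. The failure probability is then at least

$$
\mathbb P\big(\sigma|B_1(T)|\ge2\sqrt T+\varepsilon\big)=\exp\Big(-(1+o(1))\frac{\beta\varepsilon^2}{4T}\Big)\qquad\text{as }\varepsilon\to\infty .
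$$
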